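\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}

\begin{document}
\begin{frontmatter}

\title{Tightness of compact subspaces of function spaces over Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arhangel'skii proved under PFA that if $X$ is Lindel\"of, then every compact subspace of $C_p(X)$ has countable tightness. We show that this statement is independent of ZFC. Under $\diamondsuit$ there is a compact space of uncountable tightness which, for every $n$, embeds in $C_p(X)$ for some hereditarily Lindel\"of $X$ with $X^n$ Lindel\"of. In ZFC, a compact subspace of $C_p(X)$ with $X$ Lindel\"of has tightness at most $2^\omega$, cannot be mapped onto $[0,1]^{\omega_1}$, and contains no copy of $\beta\omega$. It follows that separately continuous functions on the product of a Lindel\"of Baire space and a compact space are quasi-continuous. Applications to Grothendieck spaces and pseudocompact semitopological groups are given.
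\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X$ be a space and let $C_p(X)$ be the space of continuous real-valued functions on $X$ with the pointwise topology. A continuous map of a compact space $K$ to $C_p(X)$ is the same thing as a separately continuous function on $X\times K$. The study of compact sets of functions began with the theorems of Eberlein and Grothendieck \cite{Gr}. For compact, and even for pseudocompact $X$, these sets are Eberlein compacta \cite{Ha}. Much less is known when $X$ is Lindel\"of.

We consider three conditions on a compact space $K\subset C_p(X)$.
\begin{itemize}
\item[($K_1$)] The tightness $t(K)$ is countable: every point of the closure of a set $A\subset K$ lies in the closure of a countable subset of $A$.
\item[($K_2$)] There is no continuous map of $K$ onto $[0,1]^{\omega_1}$.
\item[($K_3$)] The points of countable $\pi$-character are dense in $K$.
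\end{itemize}
By Shapirovskii's theorems \cite{Sh}, ($K_1$) implies ($K_2$) and ($K_2$) implies ($K_3$). The role of ($K_3$) in separate continuity was shown by Reznichenko \cite{R22}: for pseudocompact $X$, a pseudocompact subspace of $C_p(X)$ is compact exactly when it satisfies ($K_3$).

If all finite powers of $X$ are Lindel\"of, then ($K_1$) holds by the Arhangel'skii--Pytkeev theorem \cite[II.1.1]{Ar}. Under the Proper Forcing Axiom, it suffices that $X$ itself be Lindel\"of. This is a theorem of Arhangel'skii \cite[IV.11.14]{Ar}. The question whether it holds in ZFC goes back to Arhangel'skii and Reznichenko; see \cite[Ch.~IV, \S11]{Ar}. The theorem underlies the PFA results on function spaces in \cite{OR,Ta,R26}. Several of those results are known to fail in other models \cite{Ta}, but in the counterexamples all finite powers of $X$ are Lindel\"of, so they leave the tightness question untouched.

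Our main result answers this question. Under $\diamondsuit$, condition ($K_1$) can fail even when $X$ is hereditarily Lindel\"of and any prescribed finite power of $X$ is Lindel\"of (Theorem~\ref{t:main}). Hence Arhangel'skii's theorem is independent of ZFC (Theorem~\ref{t:ind}). The example also shows that the class of compact subspaces of function spaces over Lindel\"of spaces need not be closed under continuous images (Corollary~\ref{c:image}).

We then turn to what can be proved in ZFC. The inequality $t(K)\le 2^{l(X)}$ always holds (Theorem~\ref{t:bound}), and under $\diamondsuit$ our example attains it. Conditions ($K_2$) and ($K_3$) hold whenever $X$ has countable extent (Theorem~\ref{t:pi}). In particular, $\beta\omega$ never embeds in $C_p(X)$ for Lindel\"of $X$. In Section~\ref{s:qc} we deduce a theorem on the quasi-continuity of separately continuous functions. In Section~\ref{s:gr} we combine it with \cite{R22} to obtain new $pc$-Grothendieck spaces and a continuity theorem for semitopological groups.

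All spaces are Tychonoff. We write $l(X)$ for the Lindel\"of number of $X$. A space has \emph{countable extent} if each of its uncountable subsets has an accumulation point. A \emph{complete accumulation point} of a sequence $(x_\delta)_{\delta<\omega_1}$ is a point each of whose neighborhoods contains $x_\delta$ for uncountably many $\delta$. Other notions are as in \cite{Ar,Ku}.

\section{A compact space of uncountable tightness}\label{s:ex}

The example is the one-point compactification of a bundle of Cantor sets over $\omega_1$ whose local trivializations form a Souslin tree. Several ingredients have precedents. Perfect preimages of $\omega_1$ without copies of $\omega_1$ were studied by Fremlin \cite{Fr}. Families of functions that cohere modulo locally constant functions occur in the cohomology of $\omega_1$ \cite{BL}. The tree is built by Jensen's method of sealing antichains \cite{Ku}. The additional point is the choice of the structure group, which moves every finite set into every non-empty open set and yet preserves a measure.

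Let $C=\{0,1\}^\omega$ and let $\mu$ be the usual product measure on $C$. A permutation $\rho$ of $\{0,1\}^m$ defines a homeomorphism $\sigma^\frown z\mapsto\rho(\sigma)^\frown z$ of $C$. These homeomorphisms, for all $m$, form a countably infinite group $\Gamma$, which preserves $\mu$. We give $\Gamma$ the discrete topology.

\begin{lemma}\label{l:group}
Let $O\subset C$ be clopen, $\varnothing\ne O\ne C$, and let $F_0,F_1\subset C$ be disjoint finite sets. Then $gF_1\subset O$ and $gF_0\cap O=\varnothing$ for some $g\in\Gamma$.
\end{lemma}
\begin{proof}
For large $m$, the points of $F_0\cup F_1$ lie in distinct cylinders of length $m$, and each of $O$ and $C\setminus O$ is a union of at least $|F_0\cup F_1|$ such cylinders. A suitable permutation of the cylinders gives $g$.
\end{proof}

For $\alpha<\omega_1$, let $S_\alpha$ be the group of continuous maps $[0,\alpha]\to\Gamma$. Each such map is a step function with finitely many steps, so $S_\alpha$ is countably infinite. Maps into $\Gamma$ are multiplied pointwise on their common domain. A sequence of maps $e_\alpha:[0,\alpha]\to\Gamma$, $\alpha<\omega_1$, is called \emph{coherent} if $e_\beta e_\alpha^{-1}\in S_\alpha$ whenever $\alpha\le\beta$. For such a sequence we put
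\[
T_\alpha=\{ue_\alpha: u\in S_\alpha\},\qquad T=\bigcup_{\alpha<\omega_1}T_\alpha .
\]
If $t\in T_\beta$ and $\alpha\le\beta$, then $t|_{[0,\alpha]}\in T_\alpha$. Thus $(T,\subset)$ is a tree with countable levels $T_\alpha$. It has the following extension property.
\begin{itemize}
\item[(E)] If $t\in T_\alpha$, $\alpha<\beta$, $P\subset(\alpha,\beta]$ is finite and $\sigma:P\to\Gamma$, then there is $s\in T_\beta$ with $t\subset s$ and $s|_P=\sigma$.
\end{itemize}
Indeed, $te_\beta^{-1}\in S_\alpha$ extends to a step function $u\in S_\beta$ with $u(\xi)=\sigma(\xi)e_\beta(\xi)^{-1}$ for $\xi\in P$, and we take $s=ue_\beta$. This argument uses the sequence only up to $\beta$.

Our set-theoretic hypothesis is the following.
\begin{itemize}
\item[(S)] There is a coherent sequence whose tree $T$ has no uncountable antichains.
\end{itemize}
Recall that a partial order has \emph{property K} if each of its uncountable subsets contains an uncountable set of pairwise compatible elements.

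\begin{proposition}\label{p:S}
The principle $\diamondsuit$ implies \textup{(S)}. Forcing with property K preserves \textup{(S)}.
\end{proposition}
\begin{proof}
Let $(D_\delta)_{\delta<\omega_1}$ be a $\diamondsuit$-sequence. We define $e_\alpha$ by recursion. Once $e_\alpha$ is defined, we fix a bijective enumeration $T_\alpha=\{t_\xi:\omega\alpha\le\xi<\omega(\alpha+1)\}$. Put $e_0(0)=1$ and $e_{\alpha+1}=e_\alpha\cup\{(\alpha+1,1)\}$.

Let $\delta$ be a limit ordinal and $T_{<\delta}=\bigcup_{\alpha<\delta}T_\alpha$. If $\delta=\omega\delta$ and $\{t_\xi:\xi\in D_\delta\}$ is a maximal antichain of $T_{<\delta}$, denote this antichain by $A_\delta$. Otherwise put $A_\delta=T_0$. Let $S_\delta=\{u_n:n\in\omega\}$ and let $(\delta_n)_n$ increase to $\delta$. The map $t\mapsto u_nt$ is an automorphism of $T_{<\delta}$, so $u_n^{-1}A_\delta$ is a maximal antichain of $T_{<\delta}$. Using this and (E), choose $s_0\subset s_1\subset\dots$ in $T_{<\delta}$ so that $s_n$ has height at least $\delta_n$ and $u_ns_n$ extends an element of $A_\delta$. Put
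\[
e_\delta=\bigcup_{n\in\omega}s_n\cup\{(\delta,1)\}.
\]
Then $e_\delta|_{[0,\alpha]}\in T_\alpha$ for all $\alpha<\delta$, so coherence is preserved. Every element of $T_\delta$ has the form $u_ne_\delta$ and therefore extends an element of $A_\delta$.

Let $A$ be a maximal antichain of $T$. For a closed unbounded set of limit ordinals $\delta$, we have $\delta=\omega\delta$ and $A\cap T_{<\delta}$ is a maximal antichain of $T_{<\delta}$. For one such $\delta$ we also have $D_\delta=\{\xi<\delta:t_\xi\in A\}$, and then $A_\delta=A\cap T_{<\delta}$. Every node of height at least $\delta$ properly extends an element of $A_\delta$. Hence $A=A_\delta$ is countable.

A forcing with property K preserves $\omega_1$ and adds no new step functions, so it does not change $T$. Suppose that some condition forces $\dot A\subset T$ to be an uncountable antichain. Choose distinct nodes $r_\xi$ and stronger conditions $p_\xi$ forcing $r_\xi\in\dot A$, for $\xi<\omega_1$. Uncountably many $p_\xi$ are pairwise compatible. The corresponding $r_\xi$ form an uncountable antichain in the ground model, a contradiction.
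\end{proof}

For the rest of this section we assume (S) and fix a sequence $(e_\alpha)$ witnessing it.

\begin{lemma}\label{l:dense}
Every uncountable set $A\subset T$ contains a node $t$ such that each $s\in T$ with $s\supset t$ has uncountably many extensions in $A$.
\end{lemma}
\begin{proof}
Let $B$ be the set of nodes with only countably many extensions in $A$. This set is closed upwards. Its minimal elements form an antichain, so there are countably many of them, all of height less than some $\delta<\omega_1$. In particular, $A\cap B$ is countable. Take $t\in A\setminus B$ of height at least $\delta$. If $t\subset s\in B$, then the minimal element of $B$ below $s$ lies below $t$. This gives $t\in B$, which is false.
\end{proof}

Consider the sets $Y=\omega_1\times C$ and $Y_\alpha=[0,\alpha]\times C$. For $t\in T_\alpha$ define the bijection
\[
h_t:Y_\alpha\to[0,\alpha]\times C,\qquad h_t(\xi,z)=(\xi,t(\xi)z),
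\]
where the target carries the product topology. Give $Y_\alpha$ the topology that makes $h_{e_\alpha}$ a homeomorphism. For $u\in S_\alpha$, the map $(\xi,z)\mapsto(\xi,u(\xi)z)$ is a homeomorphism of the product. Hence $h_t$ is a homeomorphism for every $t\in T_\alpha$. Applying this to $t=e_\beta|_{[0,\alpha]}$, we see that $Y_\alpha$ is a clopen subspace of $Y_\beta$ for $\alpha\le\beta$. Give $Y$ the topology in which all $Y_\alpha$ are open subspaces. Then $Y$ is locally compact and not compact. Let
\[
K=Y\cup\{\infty\}
\]
be its one-point compactification.

Each $Y_\alpha$ is a compact metrizable clopen subset of $K$, and each countable subset of $Y$ is contained in some $Y_\alpha$. Therefore $K$ is zero-dimensional of weight $\omega_1$, the space $Y$ is first countable and countably compact, and $\infty$ is not in the closure of any countable subset of $Y$. Thus $t(K)=\omega_1$. The map given by $(\xi,z)\mapsto\xi$ and $\infty\mapsto\omega_1$ is a continuous surjection of $K$ onto $\omega_1+1$.

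\begin{lemma}\label{l:steer}
Let $t\in T_\alpha$, let $F\subset Y$ be finite, and let $O\subset C$ be non-empty and clopen. Then there are $\beta>\alpha$ and $s\in T_\beta$ such that $t\subset s$, $F\subset Y_\beta$, and $s(\xi)z\in O$ for all $(\xi,z)\in F\setminus Y_\alpha$.
\end{lemma}
\begin{proof}
We may assume that $O\ne C$. For each of the finitely many $\xi>\alpha$ such that $F$ meets $\{\xi\}\times C$, Lemma~\ref{l:group} gives $\sigma(\xi)\in\Gamma$ moving $\{z:(\xi,z)\in F\}$ into $O$. Now apply (E) with $\beta$ large enough.
\end{proof}

Let $\chi_\alpha$ denote the characteristic function of $Y_\alpha$ on $K$.

\begin{proposition}\label{p:acc}
Let $g_\delta:K\to\{0,1\}^n$, $\delta<\omega_1$, be continuous maps. Suppose that each $g_\delta$ takes the value $0=(0,\dots,0)$ at $\infty$ and at some point of every fiber $\{\xi\}\times C$. Then, for some $\alpha<\omega_1$, the map $\chi_\alpha g_\alpha$ is a complete accumulation point of $(g_\delta)_{\delta<\omega_1}$ in the pointwise topology.
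\end{proposition}
\begin{proof}
Let $\delta$ be a limit ordinal. The map $g_\delta\circ h_{e_\delta}^{-1}$ is locally constant on $[0,\delta]\times C$, and $C$ is compact. Hence there are $\gamma_\delta<\delta$ and a continuous map $\varphi_\delta:C\to\{0,1\}^n$ such that
\begin{equation}\label{e:tail}
g_\delta(\xi,z)=\varphi_\delta(e_\delta(\xi)z)\qquad\text{for }\gamma_\delta<\xi\le\delta\text{ and }z\in C.
\end{equation}
By Fodor's lemma, $\gamma_\delta$ takes the same value $\gamma$ for uncountably many $\delta$. A compact metrizable space has only countably many continuous maps to $\{0,1\}^n$. So there is an uncountable set $E$ of limit ordinals such that, for $\delta\in E$, we have $\gamma_\delta=\gamma$, the map $\varphi_\delta=\varphi$ does not depend on $\delta$, and neither does $g_\delta|_{Y_\gamma}$. The clopen set $\varphi^{-1}(0)$ is non-empty, because $g_\delta$ vanishes somewhere on $\{\delta\}\times C$.

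Apply Lemma~\ref{l:dense} to $\{e_\delta:\delta\in E\}$, and let $e_\alpha$, $\alpha\in E$, be the resulting node. Let $F\subset Y$ be finite. By Lemma~\ref{l:steer}, there is $s\in T_\beta$ such that $e_\alpha\subset s$, $F\subset Y_\beta$, and $\varphi(s(\xi)z)=0$ for $(\xi,z)\in F\setminus Y_\alpha$. There are uncountably many $\delta\in E$ with $s\subset e_\delta$. For each of them:
\begin{itemize}
\item $g_\delta=g_\alpha$ on $Y_\gamma$, by the choice of $E$;
\item $g_\delta=g_\alpha$ on $Y_\alpha\setminus Y_\gamma$, by \eqref{e:tail} and $e_\alpha\subset e_\delta$;
\item $g_\delta=0$ on $F\setminus Y_\alpha$, by \eqref{e:tail} and $s\subset e_\delta$.
\end{itemize}
Thus $g_\delta$ agrees with $\chi_\alpha g_\alpha$ on $F\cup\{\infty\}$.
\end{proof}

Let $O\subset C$ be clopen, $\varnothing\ne O\ne C$. For $t\in T_\alpha$, let $f_t:K\to\{0,1\}$ be the characteristic function of the compact open set
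\[
h_t^{-1}([0,\alpha]\times O)=\{(\xi,z):\xi\le\alpha,\ t(\xi)z\in O\}.
\]
Put $X_O=\{f_t:t\in T\}\subset C_p(K)$. The function $f_t$ determines the height of $t$. Hence the map $t\mapsto f_t$ is countable-to-one and $|X_O|=\omega_1$. If $t\in T_\alpha$ and $t\subset s$, then $f_t=\chi_\alpha f_s$. It follows that $\chi_\alpha f\in X_O$ for all $f\in X_O$ and $\alpha<\omega_1$.

\begin{proposition}\label{p:X}
The space $X_O$ has the following properties.
\begin{itemize}
\item[\textup{(1)}] It separates the points of $K$.
\item[\textup{(2)}] It is hereditarily Lindel\"of.
\item[\textup{(3)}] If $n\mu(O)<1$, then $X_O^n$ is Lindel\"of.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $y,y'\in K$ be distinct. We may assume that $y=(\xi,z)$ and that either $y'=\infty$ or $y'=(\xi',z')$ with $\xi'\ge\xi$. By Lemma~\ref{l:group}, choose $g\in\Gamma$ with $gz\in O$ and, in the case $\xi'=\xi$, with $gz'\notin O$. Multiplying $e_\xi$ by a constant, we get $t\in T_\xi$ with $t(\xi)=g$. Then $f_t(y)=1$ and $f_t(y')=0$.

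(2) It suffices to show that every uncountable $H\subset X_O$ contains a point each of whose neighborhoods meets $H$ in an uncountable set. Let $t$ be given by Lemma~\ref{l:dense} for $A=\{r\in T:f_r\in H\}$. Let $F\subset Y$ be finite. Apply Lemma~\ref{l:steer} to $t$, $F$ and $C\setminus O$ to obtain $s\supset t$. For every $r\supset s$, the functions $f_r$ and $f_t$ agree on $F\cup\{\infty\}$. Uncountably many such $r$ belong to $A$, and they give uncountably many elements of $H$.

(3) Since $|X_O^n|=\omega_1$, it suffices to show that every sequence $(g_\delta)_{\delta<\omega_1}$ in $X_O^n$ has a complete accumulation point in $X_O^n$. Regard $g_\delta$ as a map $K\to\{0,1\}^n$. As $\Gamma$ preserves $\mu$, the set $\{z:g_\delta(\xi,z)\ne0\}$ has measure at most $n\mu(O)<1$ for every $\xi$. Hence Proposition~\ref{p:acc} applies, and the point $\chi_\alpha g_\alpha$ it provides belongs to $X_O^n$.
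\end{proof}

\begin{theorem}\label{t:main}
Assume $\diamondsuit$, or only \textup{(S)}. There is a zero-dimensional compact space $K$ with the following properties.
\begin{itemize}
\item[\textup{(1)}] $t(K)=\omega_1$, and $K$ is first countable at all points but one.
\item[\textup{(2)}] $K$ maps continuously onto $\omega_1+1$.
\item[\textup{(3)}] For every $n\ge1$ there is a hereditarily Lindel\"of space $X$ of countable tightness such that $X^n$ is Lindel\"of and $K$ embeds in $C_p(X)$.
\end{itemize}
\end{theorem}
\begin{proof}
Properties (1) and (2) were verified above. For (3), take a clopen $O$ with $0<\mu(O)<1/n$ and put $X=X_O$. By Proposition~\ref{p:X}, $X$ is hereditarily Lindel\"of, $X^n$ is Lindel\"of, and the continuous evaluation map $K\to C_p(X)$ is injective. Since $K$ is compact, this map is an embedding. Finally, $X\subset C_p(K)$ has countable tightness by \cite[II.1.1]{Ar}.
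\end{proof}

By the Arhangel'skii--Pytkeev theorem, no single $X$ can serve for all $n$.

\section{Tightness of compact sets of functions}\label{s:t}

\begin{theorem}\label{t:ind}
The statement ``if $X$ is Lindel\"of, then every compact subspace of $C_p(X)$ has countable tightness'' is independent of ZFC. Its negation is consistent with CH, and also with $\neg$CH together with Martin's axiom for partial orders with property K.
\end{theorem}
\begin{proof}
The statement follows from PFA \cite[IV.11.14]{Ar}. Its consistency does not require large cardinals \cite{OR}; see also \cite[Section~2]{Ta}. By Theorem~\ref{t:main}, the statement fails under $\diamondsuit$, which implies CH. Over the constructible universe, Martin's axiom for property K together with $\neg$CH can be forced by a partial order with property K \cite{KT}. By Proposition~\ref{p:S}, (S) holds in the extension, so the statement fails there too.
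\end{proof}

Subspaces of $C_p(X)$ with $X$ Lindel\"of are called \emph{surlindel\"of} \cite{OR}.

\begin{cor}\label{c:image}
Under \textup{(S)}, a continuous image of a surlindel\"of compact space need not be surlindel\"of.
\end{cor}
\begin{proof}
By Theorem~\ref{t:main}, it suffices to recall the known fact that $\omega_1+1$ is not surlindel\"of. Suppose that $\xi\mapsto y_\xi$ embeds $\omega_1+1$ in $C_p(X)$ with $X$ Lindel\"of. For each limit $\delta<\omega_1$, choose $x_\delta\in X$, $n_\delta\ge1$ and $\gamma_\delta<\delta$ such that $|y_\xi(x_\delta)-y_{\omega_1}(x_\delta)|\ge1/n_\delta$ for $\gamma_\delta<\xi\le\delta$. By Fodor's lemma, $(\gamma_\delta,n_\delta)=(\gamma,n)$ for uncountably many $\delta$. Let $x$ be a complete accumulation point of the corresponding $x_\delta$. Then $|y_\xi(x)-y_{\omega_1}(x)|\ge1/n$ whenever $\gamma<\xi<\omega_1$. This contradicts the continuity of the embedding at $\omega_1$.
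\end{proof}

The following bound holds in ZFC. Its proof is a transfinite form of Grothendieck's double limit argument \cite{Gr}.

\begin{theorem}\label{t:bound}
If $K\subset C_p(X)$ is compact, then $t(K)\le2^{l(X)}$.
\end{theorem}
\begin{proof}
Put $\kappa=l(X)\ge\omega$. Suppose that $A\subset K$ and that some $p\in\overline A$ does not belong to
\[
L=\bigcup\{\overline B:B\subset A,\ |B|\le2^\kappa\}.
\]
Note that $L$ contains the closure of each of its subsets of size at most $2^\kappa$.

For $H\subset X$ with $|H|\le\kappa$, the set $L_H=\{y\in L:y|_H=p|_H\}$ is non-empty. Indeed, for each finite $H'\subset H$ and each $m\ge1$, choose a point of $A$ that is $1/m$-close to $p$ on $H'$. The closure of these points is a compact subset of $L$, and it contains a point that agrees with $p$ on $H$.

Take an elementary submodel $M$ of a sufficiently large $H(\theta)$ such that $|M|=2^\kappa$, $M$ is closed under sequences of length $\kappa$, and $X,L,p\in M$. If $H\subset X\cap M$ and $|H|\le\kappa$, then $H\in M$, and so $L_H\cap M\ne\varnothing$. These sets form a centered family. Hence there is
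\[
q\in\bigcap\{\overline{L_H\cap M}:H\subset X\cap M,\ |H|\le\kappa\}.
\]
Since $q\in\overline{L\cap M}\subset L$, we have $q\ne p$. Choose $x\in X$ with $p(x)\ne q(x)$. We treat the case $p(x)<q(x)$; the other is symmetric. Fix rationals $a,b$ with $p(x)<a<b<q(x)$.

By recursion on $\eta<\kappa^+$ we choose $x_\eta\in X\cap M$ and $y_\eta\in L\cap M$ such that
\begin{itemize}
\item[(1)] $p(x_\eta)<a$, and $y_\xi(x_\eta)>b$ for $\xi<\eta$;
\item[(2)] $y_\eta(x)>b$, and $y_\eta(x_\xi)=p(x_\xi)$ for $\xi\le\eta$.
\end{itemize}
At step $\eta$, the set $\{y_\xi:\xi<\eta\}$ belongs to $M$, and $x$ satisfies the inequalities required of $x_\eta$ in (1). Thus $x_\eta$ exists by elementarity. Then $y_\eta$ exists because $q(x)>b$ and $q\in\overline{L_H\cap M}$ for $H=\{x_\xi:\xi\le\eta\}$.

Since $l(X)=\kappa$ and $K$ is compact, there are points
\[
x^*\in\bigcap_{\xi<\kappa^+}\overline{\{x_\eta:\eta>\xi\}},\qquad
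y^*\in\bigcap_{\xi<\kappa^+}\overline{\{y_\eta:\eta>\xi\}}.
\]
By (1), $y_\xi(x^*)\ge b$ for all $\xi$, and so $y^*(x^*)\ge b$. By (2), $y^*(x_\xi)=p(x_\xi)<a$ for all $\xi$. As $y^*$ is continuous, $y^*(x^*)\le a$, a contradiction.
\end{proof}

Thus under CH every surlindel\"of compact space has tightness at most $\omega_1$, and under $\diamondsuit$ this value is attained. We do not know whether a larger value is consistent. Nor do we know whether a surlindel\"of compact space of uncountable tightness can be obtained from CH alone, or can exist under the full Martin's axiom with $\neg$CH.

\section{Points of countable $\pi$-character}\label{s:pi}

A \emph{$\pi$-base at a point} is a family of non-empty open sets such that every neighborhood of the point contains one of them. The point has \emph{countable $\pi$-character} if it has a countable $\pi$-base.

Let $K\subset C_p(X)$ and $a<b$. A family $(x_\delta)_{\delta\in E}$ in $X$ is \emph{$(a,b)$-independent over $K$} if, for all disjoint finite $F,G\subset E$, there is $y\in K$ with $y(x_\delta)<a$ for $\delta\in F$ and $y(x_\delta)>b$ for $\delta\in G$.

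\begin{proposition}\label{p:noind}
If $X$ has countable extent and $K\subset C_p(X)$ is compact, then every $(a,b)$-independent family over $K$ is countable.
\end{proposition}
\begin{proof}
Suppose that $(x_\delta)_{\delta\in E}$ is uncountable and $(a,b)$-independent. Its points are distinct, so there is $x\in X$ each of whose neighborhoods contains infinitely many of them. Put
\[
L=\{y\in K:y(x_\delta)\le a\text{ or }y(x_\delta)\ge b\text{ for each }\delta\in E\}.
\]
Define $\pi:L\to\{0,1\}^E$ by letting $\pi(y)(\delta)=0$ if $y(x_\delta)\le a$, and $\pi(y)(\delta)=1$ otherwise. The set $L$ is compact and $\pi$ is continuous. By independence and compactness, $\pi$ is onto.

Take a minimal closed set $L'\subset L$ with $\pi(L')=\{0,1\}^E$. Choose a non-empty relatively open $V\subset L'$ such that $|y(x)-y'(x)|<b-a$ for $y,y'\in V$. By minimality, the open set $\{0,1\}^E\setminus\pi(L'\setminus V)$ is non-empty. It contains a point with only finitely many ones and a point with only finitely many zeros. Let $y_0$ and $y_1$ be preimages of these points in $L'$. Then $y_0,y_1\in V$. For all but finitely many $\delta$ we have $y_0(x_\delta)\le a$ and $y_1(x_\delta)\ge b$. By continuity, $y_0(x)\le a$ and $y_1(x)\ge b$, contrary to the choice of $V$.
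\end{proof}

The next proposition follows Shapirovskii's construction of maps onto cubes \cite{Sh}. We need the independent family to consist of points of $X$, and not of arbitrary functions on $K$. A reduction of this kind to a generating set was made for Banach spaces by Talagrand \cite{Tl81}.

\begin{proposition}\label{p:ind}
Let $K\subset C_p(X)$ be a non-empty compact space without points of countable $\pi$-character. Then, for some $a<b$, there is an uncountable $(a,b)$-independent family over $K$.
\end{proposition}
\begin{proof}
By a \emph{triple} we mean $(x,a,b)$, where $x\in X$ and $a<b$ are rationals. It \emph{splits} $U\subset K$ if $y(x)<a$ and $y'(x)>b$ for some $y,y'\in U$.

\begin{lemma}\label{l:split}
Let $\cU$ be a non-empty countable family of non-empty open subsets of $K$. Then there are $U\in\cU$ and a triple that splits every member of $\cU$ contained in $U$.
\end{lemma}
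\begin{proof}
Let $y\in K$. Since $\cU$ is not a $\pi$-base at $y$, there are a finite set $H\subset X$ and rationals $a_x<b_x<y(x)<c_x<d_x$, $x\in H$, such that
\[
N_y=\{y'\in K:a_x\le y'(x)\le d_x\text{ for all }x\in H\}
\]
contains no member of $\cU$. Put $N'_y=\{y'\in K:b_x<y'(x)<c_x\text{ for all }x\in H\}$. A member of $\cU$ that meets $N'_y$ also has a point outside $N_y$. It is therefore split by one of the triples $(x,a_x,b_x)$ and $(x,c_x,d_x)$, $x\in H$.

Finitely many sets $N'_y$ cover $K$. Thus there are triples $\tau_1,\dots,\tau_m$ such that each member of $\cU$ is split by one of them. If the lemma failed, we could successively choose $U_1\supset\dots\supset U_m$ in $\cU$ so that $\tau_i$ does not split $U_i$. Then no $\tau_i$ would split $U_m$, a contradiction.
\end{proof}

We build an increasing chain $(\cU_\delta)_{\delta<\omega_1}$ of countable families of non-empty open subsets of $K$. Put $\cU_0=\{K\}$ and take unions at limit steps. Given $\cU_\delta$, let $U_\delta\in\cU_\delta$ and $(x_\delta,a_\delta,b_\delta)$ be as in Lemma~\ref{l:split}. Form $\cU_{\delta+1}$ by adding to $\cU_\delta$ all non-empty sets of the form
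\[
\{y\in V:y(x_\delta)<a_\delta\}\quad\text{or}\quad\{y\in V:y(x_\delta)>b_\delta\},\qquad V\in\cU_\delta .
\]
For limit $\delta$, the set $U_\delta$ belongs to $\cU_\gamma$ for some $\gamma<\delta$. By Fodor's lemma, there is an uncountable $E\subset\omega_1$ on which $(U_\delta,a_\delta,b_\delta)$ has a constant value $(U,a,b)$.

Let $\delta_1<\dots<\delta_k$ belong to $E$, and for each $i$ prescribe one of the inequalities $y(x_{\delta_i})<a$ and $y(x_{\delta_i})>b$. Put $V_0=U$, and let $V_i$ be the set of $y\in V_{i-1}$ satisfying the $i$th inequality. If $V_{i-1}\in\cU_{\delta_i}$, then $(x_{\delta_i},a,b)$ splits $V_{i-1}$, because $V_{i-1}\subset U$. Hence $V_i\in\cU_{\delta_i+1}$. By induction, $V_k\ne\varnothing$. Thus $(x_\delta)_{\delta\in E}$ is $(a,b)$-independent.
\end{proof}

\begin{theorem}\label{t:pi}
Let $X$ be a space of countable extent, for example a Lindel\"of space, and let $K\subset C_p(X)$ be compact. Then
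\begin{itemize}
\item[\textup{(1)}] the points of countable $\pi$-character are dense in $K$;
\item[\textup{(2)}] $K$ cannot be mapped continuously onto $[0,1]^{\omega_1}$;
\item[\textup{(3)}] $K$ contains no copy of $\beta\omega$.
\end{itemize}
\end{theorem}
\begin{proof}
By Propositions~\ref{p:noind} and~\ref{p:ind}, every non-empty closed $L\subset K$ has a point with a countable $\pi$-base $(W_n)_n$ in $L$.

(1) Take $L=\overline V$, where $V\subset K$ is non-empty and open. Then $(W_n\cap V)_n$ is a $\pi$-base in $K$ at a point of $\overline V$. The assertion follows from the regularity of $K$.

(2) Suppose that $\pi:K\to[0,1]^{\omega_1}$ is a continuous surjection, and let $L$ be a minimal closed set mapped onto the cube. The sets $[0,1]^{\omega_1}\setminus\pi(L\setminus W_n)$ are non-empty and open, and they form a $\pi$-base at a point of the cube. But $[0,1]^{\omega_1}$ has no points of countable $\pi$-character.

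(3) The cube $[0,1]^{\omega_1}$ is separable, so it is a continuous image of $\beta\omega$. Apply (2) to a copy of $\beta\omega$ in $K$.
\end{proof}

\section{Quasi-continuous functions}\label{s:qc}

Recall that a real-valued function is \emph{quasi-continuous} if the preimage of every open set is contained in the closure of its interior. For a separately continuous function $\Phi:X\times Y\to\R$, let $\varphi_Y:Y\to C_p(X)$ be the continuous map $y\mapsto\Phi(\cdot,y)$. The category argument below is the standard one; compare \cite[Corollary~1]{R22}.

\begin{proposition}\label{p:qc}
Let $X$ be a Baire space of countable extent and let $\Phi:X\times Y\to\R$ be separately continuous. If $\varphi_Y(Y)$ has compact closure in $C_p(X)$, then $\Phi$ is quasi-continuous.
\end{proposition}
\begin{proof}
Let $U\times V$ be an open neighborhood of $(x_0,y_0)$, let $c=\Phi(x_0,y_0)$, and let $\varepsilon>0$. We must find a non-empty open subset of $U\times V$ on which $|\Phi-c|\le\varepsilon$. Shrinking $V$, we may assume that $|\Phi(x_0,y)-c|\le\varepsilon/2$ for $y\in V$.

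The set $L=\overline{\varphi_Y(V)}$ is compact. By Theorem~\ref{t:pi}, some $f\in L$ has a countable $\pi$-base $(W_n)_n$ in $L$. The open set $U_0=\{x\in U:|f(x)-c|<\varepsilon\}$ contains $x_0$. It is covered by the relatively closed sets
\[
A_n=\{x\in U_0:|g(x)-c|\le\varepsilon\text{ for all }g\in W_n\}.
\]
Since $X$ is Baire, some $A_n$ contains a non-empty open set $U'$. The open set $V'=V\cap\varphi_Y^{-1}(W_n)$ is non-empty, and $|\Phi-c|\le\varepsilon$ on $U'\times V'$.
\end{proof}

\begin{theorem}\label{t:qc}
Let $X$ be a Baire space of countable extent and let $K$ be compact. Then every separately continuous function $\Phi:X\times K\to\R$ is quasi-continuous, and it is continuous at each point of a dense $G_\delta$ subset of $X\times K$.
\end{theorem}
\begin{proof}
The first assertion is a case of Proposition~\ref{p:qc}. The points of continuity of a quasi-continuous real-valued function form a $G_\delta$ set with meager complement. The product of a Baire space and a compact space is Baire \cite{Wh}, so this set is dense.
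\end{proof}

Talagrand \cite{Tl85} asked whether a separately continuous function on the product of a Baire space and a compact space must have a point of continuity. Mykhaylyuk and Pol \cite{MP} showed that it need not. Thus the assumption on the extent cannot be omitted. Theorem~\ref{t:qc} gives a positive answer for all Lindel\"of Baire spaces.

\section{Grothendieck spaces and pseudocompact groups}\label{s:gr}

A space $X$ is \emph{weakly Grothendieck} if every relatively countably compact subset of $C_p(X)$ has compact closure. It is \emph{weakly $pc$-Grothendieck} if every pseudocompact subspace of $C_p(X)$ has compact closure, and \emph{$pc$-Grothendieck} if every such subspace is compact \cite{Ar97,R22}.

Todor\v cevi\'c proved under PFA that countably compact subspaces of $C_p(X)$ are compact whenever $X$ has no uncountable free sequences \cite{To}; see also \cite{Ta}. This applies to all hereditarily Lindel\"of $X$. Under (S), the conclusion fails even for closed subspaces.

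\begin{theorem}\label{t:gr}
Assume \textup{(S)}. There is a hereditarily Lindel\"of space $X$ such that $C_p(X)$ has a closed countably compact subspace that is not compact. In particular, $X$ is not weakly Grothendieck.
\end{theorem}
\begin{proof}
We use the notation of Section~\ref{s:ex}. Fix $O$. For $t\in T_\alpha$ and $i\in\{0,1\}$, let $f^i_t\in C_p(K)$ be equal to $f_t$ on $Y_\alpha$ and to $i$ on $K\setminus Y_\alpha$. Put
\[
X^i=\{f_t^i|_Y:t\in T\},\qquad X=X^0\cup X^1\subset C_p(Y).
\]
The space $X^0$ is a continuous image of $X_O$. The space $X^1$ is the image of $X_{C\setminus O}$ under $f\mapsto(1-f)|_Y$. By Proposition~\ref{p:X}, $X$ is hereditarily Lindel\"of.

Define $\psi:K\to\R^X$ by $\psi(y)(f_t^i|_Y)=f_t^i(y)$. This is well defined because $Y$ is dense in $K$. The map $\psi$ is continuous and injective, hence an embedding, and $\psi(Y)\subset C_p(X)$. The function $\psi(\infty)$ equals $i$ on $X^i$. For $t\in T$ and finite $F\subset Y$, Lemma~\ref{l:steer} applied to $C\setminus O$ gives $s\supset t$ with $f_s^1|_F=f_t^0|_F$. Thus $X^0\subset\overline{X^1}$, and $\psi(\infty)$ is discontinuous. Therefore $\psi(Y)=\psi(K)\cap C_p(X)$ is closed in $C_p(X)$. It is homeomorphic to $Y$, which is countably compact and not compact.
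\end{proof}

We finish with a positive result in ZFC. Spaces of countable tightness and $k$-spaces are weakly $pc$-Grothendieck; see \cite[Table~1]{R24}. By \cite[Theorem~1]{R24}, PFA implies that a pseudocompact space is $pc$-Grothendieck if it has a dense subspace of countable tightness and countable extent. When this subspace is Baire, no additional axiom is needed.

\begin{theorem}\label{t:pc}
Let $X$ be a pseudocompact space with a dense Baire subspace $Z$ of countable extent. If $Z$ is weakly $pc$-Grothendieck, then every pseudocompact subspace of $C_p(X)$ is an Eberlein compactum. In particular, $X$ is $pc$-Grothendieck.
\end{theorem}
\begin{proof}
Let $P\subset C_p(X)$ be pseudocompact, and put $\Phi(x,f)=f(x)$ for $(x,f)\in X\times P$. The image of $P$ under restriction to $Z$ is pseudocompact, so it has compact closure in $C_p(Z)$. By Proposition~\ref{p:qc}, $\Phi$ is quasi-continuous on $Z\times P$. A separately continuous function is quasi-continuous as soon as it is so after one factor is replaced by a dense subspace \cite[Proposition~3]{R22}. Hence $\Phi$ is quasi-continuous. For a separately continuous quasi-continuous function on a product of two pseudocompact spaces, the image of either factor in the function space of the other is an Eberlein compactum \cite[Theorem~1]{R22}. Here that image is $P$.
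\end{proof}

A group with separately continuous multiplication is called \emph{semitopological}. By \cite[Corollary~3]{R22}, such a group is topological if it is pseudocompact and $pc$-Grothendieck. Theorem~\ref{t:pc} therefore gives the following.

\begin{cor}
Let $G$ be a pseudocompact semitopological group with a dense Baire subspace $Z$ of countable extent. If $Z$ has countable tightness or is a $k$-space, then $G$ is a topological group.
\end{cor}

\end{document}
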